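# Global weak solutions and asymptotic stability of compactons for the degenerate KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u_t+(u(uu_x)_x+u^{p-1})_x=0$ in the whole subcritical range $2<p<8$. We construct a global weak solution for every nonnegative datum of finite mass and energy, which answers a question of Germain, Harrop-Griffiths and Marzuola. We then prove that the ground state compactons are asymptotically stable in the energy space, for all solutions in this class. The proof uses two explicit virial functionals in mass coordinates. It needs neither uniqueness nor regularity of the free boundary.

## 1. Introduction

Consider the Cooper–Shepard–Sodano [CSS] Hamiltonian version of the compacton equations of Rosenau and Hyman [RH],
$$u_t+\big(u(uu_x)_x+u^{p-1}\big)_x=0,\qquad x\in\mathbb R. \tag{1.1}$$
Throughout, $2<p<8$, $u\ge0$ and $\rho=u^2$. The mass and energy are
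$$M(\rho)=\int\rho\,dx,\qquad H(\rho)=\int e\,dx,\qquad e=\tfrac18\rho_x^2-\tfrac1p\rho^{p/2}.$$
The energy space is $\mathcal X=\{\rho\in H^1\cap L^1:\rho\ge0\}$.

For $c>0$ the ground state compacton is the traveling wave $\phi_c(x-ct)$. Its square $R_c=\phi_c^2$ is even and $C^1$, vanishes outside an interval $(-\ell_c,\ell_c)$, and is a positive solution of $\frac12R_{xx}+R^{p/2-1}=c$ inside it. For $p=4$, $\phi_c=\sqrt{2c}\cos(x/\sqrt2)$ on its support. The compactons are related by the scaling
$$u\mapsto\lambda u(\lambda^{(3p-8)/2}t,\lambda^{(p-4)/2}x),\tag{1.2}$$
and $M_c=M(R_c)$ is a constant times a positive power of $c$.

### Previous results

Germain, Harrop-Griffiths and Marzuola [GHM1] classified the traveling waves and, for $p=4$, constructed the linearized flow. The profile $R_c$ minimizes $H$ at fixed mass [N, GHM1]. This gives orbital stability only on condition that a flow near $\phi_c$ exists. Hakkaev, Ramadan and Stefanov [HRS] proved that $\phi_c$ is spectrally stable exactly when $p\le8$. Numerical evidence of stability is in [MCCS].

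For degenerate data, the best existence theorem is that of [GHM2]. It is local in time, concerns $p=4$, and requires smooth data with $\rho=o(\mathrm{dist}^3)$ at the edges of the support. This excludes the compactons, for which $\rho\sim\mathrm{dist}^2$. That paper notes the difficulty of constructing solutions near compactons in any sense. It asks whether solutions of finite mass and energy exist for data in an open neighborhood of them.

For related equations, Ambrose and Wright [AW] obtained global weak solutions using higher order conservation laws, and ill-posedness in Sobolev spaces is proved in [ASWY, JO]. Zilburg and Rosenau [ZR] showed that smooth compactly supported solutions lose regularity. To our knowledge, asymptotic stability has not previously been proved for any compacton of a dispersive equation.

### Admissible solutions

Equation (1.1) does not make sense for all $\rho\in\mathcal X$, but its product with $2u$ does. Put $\kappa=2(p-1)/p$ and $\psi(x)=(1+e^{-x})^{-1}$. Note that $|\psi''|,|\psi'''|\le\psi'$.

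**Definition.** A function $u\ge0$ with $\rho\in C([0,\infty);L^1)\cap L^\infty(0,\infty;H^1)$ is an *admissible solution* if (A)–(C) hold.

**(A)** In distributions,
$$\rho_t+j_x=0,\qquad j=\tfrac12(\rho^2)_{xx}-\tfrac54\rho_x^2+\kappa\rho^{p/2}.$$

**(B)** There is $q\in L^2_{loc}([0,\infty)\times\mathbb R)$ such that, in distributions,
$$2uq=\tfrac12(\rho^2)_{xx}-\rho_x^2,\qquad q\le\tfrac13(u^3)_{xx},\qquad u_t+(q+u^{p-1})_x\ge0 .$$

**(C)** There is a set of *good times*, of full measure and containing $0$, with the following property. For good $t_1$, all $t_2>t_1$, and every weight $\alpha=\psi(x-x_0-st)$ with $x_0,s\in\mathbb R$,
$$\Big[\int\alpha e\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\alpha_te+\alpha_x\big(\rho\rho_x^2+4\rho^{p-1}-q^2\big)\,dx\,dt .$$

On the open set $\{u>0\}$ we have $q=\frac12u\rho_{xx}=u(uu_x)_x$ and $j_x=2u(q+u^{p-1})_x$. By the chain rule, (1.1) holds there in distributions. So the inequality in (B) only allows a source in the vacuum $\{u=0\}$, where $q$ may also carry a weak-limit defect. A source at the edge of the support already appears in the linear theory of [GHM1].

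Condition (C) is what local conservation of energy gives after the Cauchy–Schwarz inequality (Lemma 2.1).

By a cutoff argument, (A) implies
$$\frac d{dt}\int\alpha\rho=\int\alpha_t\rho+\alpha_x\big(\kappa\rho^{p/2}-\tfrac54\rho_x^2\big)+\tfrac12\alpha_{xxx}\rho^2\tag{1.3}$$
for bounded weights with bounded derivatives. In particular $M$ is conserved. Letting $x_0\to-\infty$ in (C) gives $H(\rho(t))\le H(\rho(0))$.

The other compactons $\Phi_{B,c}$ of [GHM1], with $B>0$, are not admissible. For them $j-c\rho$ equals $-2B$ on the support and $0$ outside, so they violate the local conservation of mass (A).

### Results

**Theorem 1 (global existence).** For every $\rho_0\in\mathcal X$ there is an admissible solution with $\rho(0)=\rho_0$.

**Theorem 2 (asymptotic stability).** Let $0<\beta<c$ and $\eta>0$. There is $\delta>0$ such that every admissible solution with $\|\rho(0)-R_c\|_{H^1\cap L^1}\le\delta$ satisfies
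$$\sup_{t\ge0}\ \inf_{x_0}\|\rho(t)-R_c(\cdot-x_0)\|_{H^1\cap L^1}\le\eta .$$
Moreover, there are a speed $c_+$ with $|c_+-c|\le\eta$ and a Lipschitz function $z$ such that, as $t\to\infty$,
$$\|\rho(t)-R_{c_+}(\cdot-z(t))\|_{(H^1\cap L^1)(x>\beta t)}\to0,\qquad \dot z(t)\to c_+ .$$

The restriction to $x>\beta t$ is necessary, since a small compacton may trail behind. For $p>8$ the compacton is spectrally unstable [HRS].

The third theorem supports the choice of solution class.

**Theorem 3.**

(a) The only admissible solution with datum $\phi_c$ is $\phi_c(x-ct)$. If $p=4$, an admissible solution agrees on $[0,T]$ with any solution $\bar\rho\in C([0,T];H^4)$ of (A) that has the same datum.

(b) Let $\rho_0=u_0^2$ be close enough to $R_c$ in $\mathcal X$, with $M(\rho_0)=M_c$. Then every admissible solution satisfies $\liminf_{t\to\infty}\int u(t)\ge\int\phi_c$. Consequently there are positive Schwartz data, arbitrarily close to $\phi_c$, for which no admissible solution conserves $\int u$. For these data, (1.1) has no nonnegative solution in $C^1([0,\infty);\mathcal S)$.

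We do not prove uniqueness in general, and we do not treat sign-changing solutions.

### Method

Existence comes from a viscosity acting on $u^2$ and from a version of Kato's smoothing effect [K].

For stability, a linearization in $x$ breaks down at the edges of the compacton, where the perturbation is not small compared with $\phi_c$. We instead view $y=u^3$ as a function of the mass lying to the right of $x$. In these variables the dispersive parts of the energy and of the mass flux are exactly quadratic. A Hardy inequality then controls the edges without any smallness.

The monotonicity argument of Section 4 is due to Martel and Merle [MM1, MM2]. Our second virial functional is an analogue of Martel's functional for the dual linearized gKdV equation [Ma]. Combining two virial estimates follows the pattern of [KMM].

## 2. Proof of Theorem 1

### 2.1 The local energy identity

In this section $g$ is a general nonlinearity, $G(\rho)=\int_0^\rho g$, and
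$$w=\tfrac12\rho_{xx}+g(\rho),\qquad e=\tfrac18\rho_x^2-\tfrac12G(\rho).$$
Suppose that a smooth decaying function $\rho$ satisfies
$$\rho_t=-2(Aw)_x+A_xw+S.\tag{2.1}$$
Equation (A) is the case $A=\rho$, $g=\rho^{p/2-1}$, $S=0$. Since $w(-2(Aw)_x+A_xw)=-(Aw^2)_x$, integration by parts gives
$$\frac d{dt}\int\alpha e=\int\alpha_te-\mathcal F_\alpha-\frac14\int(2\alpha w+\alpha_x\rho_x)S,\tag{2.2}$$
where
$$\mathcal F_\alpha=\frac12\int\alpha_x\big(Aw^2+Aw\rho_{xx}+\tfrac12A_x\rho_xw\big)+\alpha_{xx}Aw\rho_x .$$

**Lemma 2.1.** Let $0\le\rho\in H^2$, $A=\rho$, $0\le g(\rho)\le\rho^{p/2-1}$ and $q=\frac12u\rho_{xx}$. For $\alpha$ as in (C),
$$-\mathcal F_\alpha\le\int\alpha_x(\rho\rho_x^2+4\rho^{p-1}-q^2).$$

*Proof.* Using $uw=q+ug$ and $\rho_x^2\rho_{xx}=\frac13(\rho_x^3)_x$, we get
$$\mathcal F_\alpha=\int\alpha_x\big(\tfrac32q^2+2qug+\tfrac12u^2g^2+\tfrac14g\rho_x^2\big)+\alpha_{xx}\big(\tfrac12(q+ug)u\rho_x-\tfrac1{24}\rho_x^3\big).$$
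The cubic term satisfies
$$\int\alpha_x|\rho_x|^3=-\int\rho\,(\alpha_x|\rho_x|\rho_x)_x\le\int\alpha_x\big(\rho\rho_x^2+4u|\rho_xq|\big).$$
It remains to use the three inequalities
$$2|q|ug\le\tfrac14q^2+4u^2g^2,\quad \tfrac23u|\rho_xq|\le\tfrac14q^2+\tfrac49\rho\rho_x^2,\quad \tfrac12u^2g|\rho_x|\le\tfrac12u^2g^2+\tfrac18\rho\rho_x^2.\qquad\square$$

In particular, nonnegative solutions of (1.1) in $C^1([0,\infty);\mathcal S)$ are admissible.

### 2.2 The viscous problem

For $0<\varepsilon<1$ choose $g=g_\varepsilon\in C_c^\infty(0,\infty)$ with $0\le g(\rho)\le\rho^{p/2-1}$ and $|g'|\le\varepsilon^{-1/2}$. We require that $g_\varepsilon\to\rho^{p/2-1}$ locally uniformly on $[0,\infty)$. Let $A_\nu$ be smooth, with $A_\nu=0$ on $(-\infty,0]$, $0\le A_\nu'\le1$, and $A_\nu'=1$ on $[\nu,\infty)$.

Fix $\varepsilon$. We solve (2.1) with
$$A=A_\nu(\rho),\qquad S=\varepsilon\rho_{xx}-\nu\rho_{xxxx},$$
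and with the datum $\rho_0$ mollified at scale $\nu$.

This is a semilinear parabolic equation of order four. Its lower order terms are locally Lipschitz from $H^{k+2}$ to $H^{k-1}$ for $k\ge0$, and are bounded in $H^{-1}$ by $C(\|\rho\|_{H^1})\|\rho\|_{H^2}$. By Duhamel's formula, a smooth solution $\rho^\nu$ exists as long as its $H^1$ norm stays bounded.

**Bounds independent of $\nu$.** The terms of (2.1) that contain $g$ add up to $-(2A_\nu g'+A_\nu'g)\rho_x$, which is $O_\varepsilon(|\rho_x|)$. Move them into $S$ and apply (2.2) with $g=0$ and $\alpha=1$. This gives
$$\frac d{dt}\|\rho_x\|_2^2+\varepsilon\|\rho_{xx}\|_2^2+2\nu\|\rho_{xxx}\|_2^2\le C_\varepsilon\|\rho_x\|_2^2 .$$
Also $\frac d{dt}\|\rho\|_2^2\le6\|\rho\|_\infty\|\rho_x\|_2\|w\|_2$. Hence $\rho^\nu$ is global. On each interval $[0,T]$:

- $\rho^\nu$ is bounded in $L^\infty H^1\cap L^2H^2$, so $\rho^\nu_x$ is bounded in $L^6_{t,x}$;
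- $\sqrt\nu\,\rho^\nu_{xxx}$ is bounded in $L^2_{t,x}$;
- $\rho^\nu_t$ is bounded in $L^2H^{-1}$.

Repeat the first computation with $\alpha=\chi(x/L)$, where $\chi\ge0$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. The terms containing derivatives of $\alpha$ are $O_\varepsilon(1/L)$ in $L^1(0,T)$. By Gronwall's inequality, the $L^2$ tails of $\rho^\nu_x$ are small uniformly in $\nu$ and $t\le T$. The same then holds for the $L^\infty$ tails of $\rho^\nu$.

**The limit $\nu\to0$.** By the Aubin–Lions lemma, a subsequence converges uniformly on each strip $[0,T]\times\mathbb R$ to some $\rho$. Moreover $\rho^\nu_x\to\rho_x$ in $L^2_{t,x}\cap L^4_{t,x}$, and $\rho^\nu_{xx}\rightharpoonup\rho_{xx}$ in $L^2_{t,x}$. Since $\rho_x=0$ a.e. on $\{\rho=0\}$, we also have $A_\nu(\rho^\nu)_x\to(\rho_+)_x$ in $L^2\cap L^4$. Thus
$$\rho_t=-2(\rho_+w)_x+(\rho_+)_xw+\varepsilon\rho_{xx}.$$
Testing with $\min(\rho,0)$ annihilates the first two terms on the right and shows that $\rho\ge0$. Therefore
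$$\rho_t+\big(\tfrac12(\rho^2)_{xx}-\tfrac54\rho_x^2+2\rho g-G\big)_x=\varepsilon\rho_{xx}.\tag{2.3}$$
Testing with cutoffs shows that $M(\rho(t))=M(\rho_0)$.

Now pass to the limit in (2.2), with the true $g$, and with $\alpha=1$ or $\alpha$ as in (C). The term $-\nu\rho_{xxxx}$ contributes $-\frac\nu4\iint\alpha\rho_{xxx}^2+O(\sqrt\nu)$. The terms quadratic in $\rho_{xx}$ have a favorable sign and are weakly lower semicontinuous. All other terms converge. For $t_1=0$ and for a.e. $t_1$, and for all $t_2>t_1$, we obtain
$$\Big[\int\alpha e\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\int\alpha_te-\mathcal F_\alpha+\varepsilon\int\big(\tfrac12(\alpha g)_x\rho_x+\tfrac18\alpha_{xx}\rho_x^2\big)\Big)dt,\tag{2.4}$$
where now $A=\rho$.

**The inequality for $u$.** For $\sigma>0$, integration by parts gives $\int\rho_x^4(\rho+\sigma)^{-2}=3\int\rho_x^2\rho_{xx}(\rho+\sigma)^{-1}$. This yields the classical bound $\int_{\rho>0}\rho_x^4\rho^{-2}\le9\int\rho_{xx}^2$ (cf. [LV]).

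Put $u_\sigma=\sqrt{\rho+\sigma}$. The chain rule and the concavity of the square root give
$$\partial_tu_\sigma+\Big(\frac{\rho w}{u_\sigma}\Big)_x\ge\frac{\sigma\rho_xw}{2u_\sigma^3}+\varepsilon\,\partial_x^2u_\sigma .$$
The first term on the right tends to zero a.e. as $\sigma\to0$. It is dominated by $1_{u>0}|\rho_xw|/u\in L^1_{loc}$. Hence, with $q=\frac12u\rho_{xx}$,
$$u_t+(q+ug)_x\ge\varepsilon u_{xx},\qquad 2uq=\tfrac12(\rho^2)_{xx}-\rho_x^2,\qquad q\le\tfrac13(u^3)_{xx}.\tag{2.5}$$
The last inequality follows from the convexity of $\rho\mapsto\rho^{3/2}$.

### 2.3 The limit $\varepsilon\to0$

Write $\rho^\varepsilon,q^\varepsilon$ for the functions just constructed. At fixed mass, the Gagliardo–Nirenberg inequality gives $\int\rho^{p/2}\le C\|\rho_x\|_2^{(p-2)/3}$, and $(p-2)/3<2$. So (2.4) with $\alpha=1$ and Gronwall's inequality bound $\rho^\varepsilon$ in $L^\infty(0,T;H^1\cap L^1)$, uniformly in $\varepsilon$.

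The last term of (2.4) is then $O(\sqrt\varepsilon)$. By Lemma 2.1, the inequality in (C) holds for the regularized energy up to an error $O(\sqrt\varepsilon)$, uniformly in $x_0$. In particular $q^\varepsilon$ is bounded in $L^2_{loc}$.

By (2.3), $\rho^\varepsilon_t$ is bounded in $L^\infty H^{-2}$ and the mass is uniformly tight. Along a sequence, $\rho^\varepsilon\to\rho$ in $C([0,T];L^1\cap L^\infty)$ for every $T$, and $q^\varepsilon\rightharpoonup q$ in $L^2_{loc}$.

We claim that $\rho^\varepsilon_x\to\rho_x$ strongly in $L^2_{loc}$. On compact subsets of $\{\rho>0\}$, the functions $\rho^\varepsilon_{xx}=2q^\varepsilon/u^\varepsilon$ are bounded in $L^2$, so the claim follows there by interpolation. Near the vacuum, take a test function $\chi\ge0$ and $0<\sigma<1$. Since $\min(\rho,\sigma)\le\sqrt\sigma\,u$,
$$\iint_{\rho^\varepsilon<\sigma}\chi(\rho^\varepsilon_x)^2=-\iint\min(\rho^\varepsilon,\sigma)(\chi\rho^\varepsilon_{xx}+\chi_x\rho^\varepsilon_x)\le C\sqrt\sigma .$$
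This proves the claim. Now (2.3) and (2.5) give (A) and (B).

For (C), take $s=t_1=0$ in its approximate form and average over $x_0\in[L,2L]$. The averaged weight has derivative at most $1/L$. Together with the tightness of the mass, this gives
$$\lim_{L\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{t\le T}\int_{x>2L}(\rho^\varepsilon_x)^2=0 .$$
Along a subsequence, the weighted energies at time $t_1$ therefore converge for $t_1=0$ and for a.e. $t_1$, for all weights $\alpha$ simultaneously. Lower semicontinuity handles the energy at $t_2$ and the term $q^2$. This proves (C).

Finally, (C) gives $H(\rho(t))\le H(\rho_0)$, so $\rho\in L^\infty(0,\infty;H^1)$. $\square$

## 3. Mass coordinates and orbital stability

For $\rho\in\mathcal X\setminus\{0\}$ put $m(x)=\int_x^\infty\rho$. This map sends $\rho\,dx$ to Lebesgue measure on $(0,M(\rho))$. Let $X(m)$ be its nonincreasing generalized inverse, and define
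$$y(m(x))=u(x)^3,\qquad r=\frac{p-2}3\in(0,2).$$
The function $y$ is well defined because $u=0$ on intervals where $m$ is constant. For functions of $m$, a prime denotes $\partial_m$.

Since $(u^3)_x=\frac32(\rho_x/u)\rho$, a change of variables shows that $y\in H^1_0(0,M(\rho))$, with $y'\circ m=-\frac32\rho_x/u$. It also gives
$$H(\rho)=\int\Big(\frac1{18}y'^2-\frac1py^r\Big)dm .$$
We extend $y$ by zero. Where $y>0$, we have $X'=-y^{-2/3}$.

Let $Y_c,X_c$ be the functions associated with $R_c$. Then $Y=Y_c$ is symmetric about $M_c/2$ and satisfies
$$Y'^2=9\Big(c-\frac2pY^r\Big),\qquad Y''=-\frac{9r}pY^{r-1}.\tag{3.1}$$

**Lemma 3.1.** There is $\gamma=\gamma(p)>0$ such that $H(\rho)-H(R_c)\ge\gamma\|y'-Y_c'\|_2^2$ whenever $\rho\in\mathcal X$ and $M(\rho)=M_c$.

*Proof.* Put $\zeta=y-Y$. For $y\ge0$ we have
$$T(\zeta):=y^r-Y^r-rY^{r-1}\zeta\le(r-1)_+Y^{r-2}\zeta^2.\tag{3.2}$$
For $r\le1$ this is concavity. For $r>1$, multiply the inequality $y^{r-1}\le Y^{r-1}+(r-1)Y^{r-2}\zeta$ by $y$.

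By (3.1), $H(\rho)-H(R_c)=\int\frac1{18}\zeta'^2-\frac1pT(\zeta)$. For test functions, $\int\zeta'^2+(Y''/Y)\zeta^2=\int Y^2((\zeta/Y)')^2\ge0$. Hence $\frac{9r}p\int Y^{r-2}\zeta^2\le\int\zeta'^2$ on $H_0^1$. We may take $\gamma=\frac1{18}-\frac{(r-1)_+}{9r}$, which is positive because $r<2$. $\square$

**Lemma 3.2.** Let $a_0\in C_c^\infty(0,M_c)$ with $\int a_0=1$. Suppose that $\rho_n\in\mathcal X$, $M(\rho_n)\to M_c$ and $\limsup H(\rho_n)\le H(R_c)$. Put $x_n=\int a_0(X_n-X_c)\,dm$. Then $y_n\to Y_c$ in $H^1$, and $\rho_n(\cdot+x_n)\to R_c$ in $H^1\cap L^1$.

*Proof.* Lemma 3.1 and scaling give $y_n\to Y_c$ in $H^1$. Hence $X_n-x_n\to X_c$ locally uniformly on $(0,M_c)$, and $\rho_n(\cdot+x_n)\to R_c$ pointwise on $\{R_c>0\}$. The masses converge, so Scheffé's lemma gives convergence in $L^1$. Finally, $\|\partial_x\rho_n\|_2=\frac23\|y_n'\|_2\to\|\partial_xR_c\|_2$, which gives convergence in $H^1$. $\square$

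### The fluxes in mass coordinates

Define
$$V(y)=\tfrac13(y^2)''-\tfrac59y'^2+\kappa y^r,\qquad F(y)=\tfrac17(y^{7/3})''-\tfrac49y^{1/3}y'^2+\tfrac{3r}py^{r+1/3}.$$
On a bounded interval, $V$ maps nonnegative $H^1$ functions continuously to $H^{-1}$, and it is bounded on bounded sets. By (3.1), $V(Y_c)=c$ and $F(Y_c)=0$.

For an admissible solution, $j=2uq-\frac14\rho_x^2+\kappa u^p$ is locally integrable. By (A), $m_t=j$. Thus $m\in W^{1,1}_{loc}$, and the chain rule gives
$$\partial_t(a(m)\rho)+\partial_x(a(m)j)=0\qquad\text{for }a\in C_c^\infty(0,M(\rho)).$$
Integration by parts and a change of variables give $\int a(m)j\,dx=\langle V(y),a\rangle$ for a.e. $t$. Testing the last display with $x$ and with $x^2$, we obtain
$$\frac d{dt}\int aX\,dm=\langle V(y),a\rangle,\qquad \frac d{dt}\int aX^2\,dm=2\langle V(y),aX\rangle.\tag{3.3}$$
The second identity is used only when $y>0$ on $\operatorname{supp}a$.

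Where $y>0$, we have $u_{xx}=\frac13\rho y''$, and therefore
$$j/u-q-u^{p-1}=u^2u_{xx}+\tfrac{p-2}pu^{p-1}=F(y).\tag{3.4}$$

### Orbital stability

Let $u$ be as in Theorem 2. Fix $a_0$ as in Lemma 3.2 and set
$$Z(t)=\int a_0\,(X(t)-X_c)\,dm.$$
By (3.3), $\dot Z=\langle V(y),a_0\rangle$. Mass is conserved and $H(\rho(t))\le H(\rho(0))$. Arguing by contradiction with Lemma 3.2, we obtain, for any $\eta>0$ and for $\delta$ small,
$$\|\rho(t,\cdot+Z(t))-R_c\|_{H^1\cap L^1}+\|y(t)-Y_c\|_{H^1}+|\dot Z(t)-c|\le\eta\qquad(t\ge0).\tag{3.5}$$
This proves the first assertion of Theorem 2.

## 4. Monotonicity

Take $\eta$ small in (3.5) and set $s=\beta/2$. Then $\dot Z\ge(c+\beta)/2>2s$. Also $\rho\le C\eta$ for $|x-Z|\ge\ell_c$.

Let $\alpha=\psi(x-x_0-st)$ and $D(t)=e^{-|Z(t)-x_0-st|}$. In (1.3), the term $-s\alpha_x\rho$ absorbs the nonlinear terms on $|x-Z|\ge\ell_c$. On the complement, $\alpha_x\le CD$. Hence
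$$\frac d{dt}\int\alpha\rho+\int\alpha_x\big(\tfrac s2\rho+\rho_x^2\big)\le CD(t).\tag{4.1}$$

The integrand on the right of (C) is at most $C\alpha_x(\frac s2\rho+\rho_x^2)$. Let $f=e+\Lambda\rho$, with $\Lambda$ large. Then $f\ge\frac18\rho_x^2+\rho$, and the function $\Lambda\rho-\frac1p\rho^{p/2}$ is increasing on the range of the solution. Adding $\Lambda$ times (4.1) to (C) gives, for good $t_1$ and all $t_2>t_1$,
$$\Big[\int\alpha f\Big]_{t_1}^{t_2}\le C\int_{t_1}^{t_2}D\,dt.\tag{4.2}$$

**Lemma 4.1.** There is $M_+=M_{c_+}\le M(\rho)$, with $|c_+-c|\le C\eta$, such that:

(a) $m(t,st)\to M_+$ and $y(t,M_+)\to0$ as $t\to\infty$;

(b) $\sup_t\int_{x>Z(t)+L}f\to0$ as $L\to\infty$;

(c) $\inf_tm(t,Z(t)-2L)\ge M_+-Ce^{-L}$ for $L>0$.

In particular, $X(t,m)-Z(t)$ is bounded for $t\ge0$ and $m$ in any compact subset of $(0,M_+)$.

*Proof.* (a) Since $D$ is integrable, (4.1) shows that $\int\alpha\rho$ has a limit $M_+$ and that $\int\alpha_x\rho$ is integrable in time. The latter is Lipschitz by (1.3), so it tends to zero. Hence $M_+$ does not depend on $x_0$.

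Since $|1_{x>0}-\psi|\le2\psi'$, we get $m(t,st)\to M_+$. The functions $\rho(t)$ and $y(t)$ are uniformly Hölder continuous. So $\rho(t,st)\to0$, and then $y(t,M_+)\to0$. By (3.5), $|M_+-M_c|\le C\eta$.

(b) Given $t$, choose $x_0$ with $x_0+st=Z(t)+L$. Then $x_0\ge Z(0)+L$ and $\int_0^tD\le Ce^{-L}$. Apply (4.2) on $[0,t]$.

(c) Choose $x_0$ with $x_0+st=Z(t)-L$. Then $\int_t^\infty D\le Ce^{-L}$, so (4.1) gives $\int\alpha\rho(t)\ge M_+-Ce^{-L}$. At time $t$, $\alpha\le e^{-L}$ for $x<Z(t)-2L$. $\square$

## 5. Two virial estimates

Fix a free ultrafilter on $\mathbb N$. For a bounded measurable function $k(t)$, let $\mathbb Ak$ be the limit of $\frac1n\int_0^nk\,dt$ along it. Then $\mathbb A$ is linear and positive. It vanishes on functions that tend to zero and on derivatives of bounded Lipschitz functions.

In this section we normalize the speed to $1$. We write $M=M_1$, $I=(0,M)$ and $Y=Y_1$.

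**Proposition 5.1.** There is $\eta_0=\eta_0(p)>0$ with the following property. Let $u$ have the regularity in the Definition, satisfy (A) and (B), and have mass at least $M$. Assume that:

(i) $|y(t)-Y|\le\eta_0$ on $I$ for all $t$;

(ii) for some Lipschitz function $Z$, the difference $X-Z$ is bounded on $[0,\infty)\times K$ for each compact $K\subset I$;

(iii) $y(t,M)\to0$ as $t\to\infty$.

Then $\mathbb A\|y-Y\|_{H^1(K)}^2=0$ for each compact $K\subset I$.

*Proof.* Put $\zeta=y-Y$, $\varphi=Y^{1/3}$, $d=\min(m,M-m)$ and $I_\sigma=\{d\ge\sigma\}$. Define
$$N_\sigma(t)=\int_{I_\sigma}\big(d^{-2/3}\zeta'^2+d^{-8/3}\zeta^2\big)dm,\qquad N=\sup_{\sigma>0}\mathbb AN_\sigma\in[0,\infty].$$
We will show that $N=0$. By (3.1), $\varphi'=\varphi^{-2}(1-\frac2p\varphi^{p-2})^{1/2}$ on $(0,M/2)$. Hence, as $m\to0$,
$$Y\sim3m,\qquad \varphi'\sim(3m)^{-2/3},\qquad \frac{m\varphi''}{\varphi'}\to-\frac23,\qquad \frac{m^2\varphi'''}{\varphi'}\to\frac{10}9.\tag{5.1}$$

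### Step 1. The mean fluxes

Let $v=\mathbb A\dot Z$. By (3.3) and (ii),
$$\mathbb A\langle V(y),a\rangle=v\int a\tag{5.2}$$
for $a\in C_c^\infty(I)$. Since $V(y(t))$ is bounded in $H^{-1}(I)$, this extends to all $a\in H_0^1(I)$.

Next let $0\le h\in C_c^\infty(I)$, with $Y>2\eta_0$ on $\operatorname{supp}h$. We claim that
$$\mathbb A\langle F(y),h\rangle\ge0.\tag{5.3}$$
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_L=\chi((x-Z)/L)$. We test the last inequality in (B) with
$$\Theta=\chi_L\int_{m(t,x)}^\infty h.$$
Mollification justifies this, since $\Theta_t\in L^1_{loc}$ and $\Theta_x\in L^\infty$.

By (ii), $\Theta$ is supported within a bounded distance of $Z$, so $\int\Theta u$ is bounded in time. For large $L$, (3.4) gives
$$\frac d{dt}\int\Theta u\ge-\langle F(y),h\rangle+\Big(\int h\Big)\int\partial_x\chi_L\,(q+u^{p-1}-\dot Zu)\,dx .$$
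We have $\partial_x\chi_L\le0$, $q\le\frac13(u^3)_{xx}$, and $u$ is bounded in $L^2\cap L^\infty$. So the last integral is at least $-CL^{-1/2}$. Averaging in time and letting $L\to\infty$ proves (5.3).

### Step 2. Identities for the linearized fluxes

Let $V_1,F_1$ be the linearizations of $V,F$ at $Y$. Their formal adjoints are
$$V_1^*b=\tfrac23Yb''+\tfrac{10}9Y'b'+\tfrac{2r}p(p-6)Y^{r-1}b,$$
$$F_1^*b=\tfrac13(Y^{4/3}b)''+\tfrac{3r(r-1)}pY^{r-2/3}b.$$
For smooth positive $y$, differentiation shows that $2F(y)'=y^{1/3}V(y)'$. Linearizing at $Y$ gives $2(F_1\zeta)'=\varphi\,(V_1\zeta)'$. By duality,
$$V_1^*\big((\Gamma\varphi)'\big)=2F_1^*(\Gamma')\qquad\text{for every }\Gamma\in C^\infty(I).\tag{5.4}$$

Let $U(m)=\int_{M/2}^m\varphi^{-1}$, which is bounded. We have $2F_1^*(\varphi^{-1})=\frac{2r}p(p-8)Y^{r-1}$. Define
$$b_1=\varphi',\qquad b_2=(8-p)+(p-6)(U\varphi)'.$$
Taking $\Gamma=1$ and $\Gamma=U$ in (5.4), and using (5.1), we find
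$$V_1^*b_i=0,\qquad |b_i|+d\,|b_i'|\le Cd^{-2/3},\qquad \int_Ib_2=(8-p)M>0.\tag{5.5}$$

### Step 3. Control of the edges

We prove that, for a compact set $K\subset I$ and a constant $C$ depending only on $p$,
$$N\le C\,\mathbb A\int_K\zeta^2.\tag{5.6}$$
In particular $N$ is finite.

Fix a smooth nondecreasing $\Gamma$ that is odd about $M/2$, has $\Gamma'(M/2)>0$, and equals $-1$ near $0$. Put
$$a=-(\Gamma\varphi)',\qquad h=2\Gamma'\ge0.$$
Then $\int a=0$, and $a=|\varphi'|$ near both endpoints. By (5.4), $V_1^*a+F_1^*h=0$. Moreover
$$\tfrac59a+\tfrac49h\varphi=\tfrac13\Gamma'\varphi-\tfrac59\Gamma\varphi'>0\quad\text{on }I.\tag{5.7}$$

Let $0<\sigma<m_0$ be small, and let $K=I_{m_0}\supset\operatorname{supp}h$. Let $a_\sigma\in H_0^1(I)$ equal $a$ on $I_\sigma$ and be affine on each of the two remaining intervals. Then $\int a_\sigma=O(\sigma^{1/3})$. Write
$$\langle V(y),a_\sigma\rangle+\langle F(y),h\rangle=\int a_\sigma+\mathcal L+\mathcal Q,\tag{5.8}$$
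where $\mathcal L=\langle V_1\zeta,a_\sigma\rangle+\langle F_1\zeta,h\rangle$ and, with $T$ as in (3.2),
$$\mathcal Q=\int_I\Big(-\tfrac13a_\sigma'(\zeta^2)'-\tfrac59a_\sigma\zeta'^2+\kappa a_\sigma T(\zeta)\Big)+\langle F(y)-F_1\zeta,h\rangle .$$
Set
$$E_0=\int_0^{m_0}a_\sigma\zeta'^2+\frac{a(\sigma)}\sigma\zeta(\sigma)^2,$$
and let $E$ be the sum of $E_0$ and its mirror image at $m=M$. Below, $o(1)$ refers to $m_0\to0$, uniformly in $\sigma<m_0$.

*Two bounds near $m=0$.* Expand $\int_\sigma^{m_0}a\,(\zeta'-\frac{5\zeta}{6m})^2\ge0$ and integrate the cross term by parts. Use $(a/m)'=(-\frac53+o(1))a/m^2$, and drop the boundary term at $m_0$, which has a favorable sign. This gives the Hardy inequality
$$\int_\sigma^{m_0}\frac a{m^2}\zeta^2\le\Big(\frac{36}{25}+o(1)\Big)E_0.\tag{5.9}$$
On $(0,\sigma)$ the weight $a_\sigma$ is comparable to $\sigma^{-5/3}m$. The Cauchy–Schwarz inequality gives
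$$\zeta(m)^2\le C\sigma^{5/3}\big(1+\log(\sigma/m)\big)E_0\qquad(0<m\le\sigma).\tag{5.10}$$

*The linear part.* Integrate by parts on $I_\sigma$. The interior terms cancel because $V_1^*a+F_1^*h=0$. What remains near $m=0$ is
$$\Big(\tfrac23\big(a'-\tfrac a\sigma\big)Y+\tfrac{10}9aY'\Big)(\sigma)\,\zeta(\sigma)+\int_0^\sigma a_\sigma\big(\kappa rY^{r-1}\zeta-\tfrac{10}9Y'\zeta'\big).$$
The coefficient of $\zeta(\sigma)$ is $O(\sigma^{-2/3})$. The other endpoint is symmetric. By (5.10) and the Cauchy–Schwarz inequality,
$$|\mathcal L|\le C\sigma^{1/6}E^{1/2}.$$

*The nonlinear part.* Integrate the first term of $\mathcal Q$ by parts. Since $\zeta(0)=0$, the endpoints of $I$ contribute only $C_\sigma\zeta(M)^2$. The interval $(0,m_0)$ contributes
$$\frac13\int_\sigma^{m_0}a''\zeta^2+\frac13\Big(a'(\sigma)-\frac{a(\sigma)}\sigma\Big)\zeta(\sigma)^2-\frac59\int_0^{m_0}a_\sigma\zeta'^2+\kappa\int_0^{m_0}a_\sigma T(\zeta).$$
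By (3.2), (5.9) and (5.10), the last term is at most $Cm_0^rE_0$. By (5.1), the two middle terms add up to $(-\frac59+o(1))E_0$. We bound the first term by (5.1) and (5.9). The whole expression is then at most
$$\Big(\frac{10}{27}\cdot\frac{36}{25}-\frac59+o(1)\Big)E_0=\Big(-\frac1{45}+o(1)\Big)E_0 .$$
No smallness of $\zeta/Y$ was used here. Fix $m_0$ so that this is at most $-E_0/90$. The same bound holds near $m=M$.

If $\eta_0$ is small, then $y\ge Y/2$ on $K$. The contribution of $K$ is then at most
$$-\int_K\big(\tfrac59a+\tfrac49hy^{1/3}\big)\zeta'^2+C\int_K(\zeta^2+|\zeta\zeta'|).$$
By (5.7), for $\eta_0$ small there is $c_0>0$ such that
$$\mathcal Q\le-c_0\Big(E+\int_K\zeta'^2\Big)+C\int_K\zeta^2+C_\sigma\zeta(M)^2 .$$

Apply $\mathbb A$ to (5.8), and use (5.2), (5.3) and (iii). By (5.9), $N_\sigma\le C(E+\|\zeta\|_{H^1(K)}^2)$. We obtain
$$\mathbb AN_\sigma\le C\,\mathbb A\int_K\zeta^2+C(1+|v|)\sigma^{1/3}.$$
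Letting $\sigma\to0$ proves (5.6).

### Step 4. Control of the interior

Let $0<\sigma<m_0/2$. Choose a cutoff $0\le\chi\le1$, supported in $I_\sigma$ and equal to $1$ on $I_{2\sigma}$, with $\chi^{(k)}=O(\sigma^{-k})$. Put $\tilde b_i=\chi b_i$. Constants $C$ are independent of $\sigma$, while $C_\sigma$ may depend on it. We take $\eta_0$ so small that $|\zeta|\le Y/2$ on $I_\sigma$.

By (5.5), $V_1^*\tilde b_i$ is $O(\sigma^{-5/3})$ and is supported in $\{\sigma\le d\le2\sigma\}$. Hence
$$\int|\zeta|\,|V_1^*\tilde b_i|\le C\sigma^{1/6}N_\sigma^{1/2}.\tag{5.11}$$
We also have
$$V(y)=1+V_1\zeta+\mathcal R,\qquad \|\mathcal R\|_{H^{-1}(I_\sigma)}\le C_\sigma N_\sigma.\tag{5.12}$$

For small $\sigma$, $\int\tilde b_2\ge\frac12(8-p)M$. We can therefore define $\lambda(t)$ and the displacement $\xi$ by
$$\xi=X(t,m)-X_1(m)-\lambda(t),\qquad \int\tilde b_2\,\xi\,dm=0 .$$
Then $\xi'=Y^{-2/3}-y^{-2/3}$, so $|\xi'|\le Cd^{-5/3}|\zeta|$ on $I_\sigma$. Since $d^{-2/3}$ is integrable, $\int_{I_\sigma}|\xi'|\le CN_\sigma^{1/2}$. With the orthogonality condition, this gives
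$$\|\xi\|_{L^\infty(I_\sigma)}\le CN_\sigma^{1/2},\qquad \|\xi\|_{H^1(I_\sigma)}\le C_\sigma\eta_0.\tag{5.13}$$
Differentiating the orthogonality condition, and using (3.3), (5.11) and (5.12), gives
$$|\dot\lambda-1|\le C\sigma^{1/6}N_\sigma^{1/2}+C_\sigma N_\sigma.\tag{5.14}$$

Consider the bounded Lipschitz function $J=\frac12\int\tilde b_1\xi^2\,dm$. By (3.3),
$$\dot J=\int\zeta\,V_1^*(\tilde b_1\xi)+\langle\mathcal R,\tilde b_1\xi\rangle+(1-\dot\lambda)\int\tilde b_1\xi .$$
By (5.12)–(5.14), the last two terms are at most $(C\sigma^{1/6}+C_\sigma\eta_0)N_\sigma$.

To leading order, $\xi'=\frac23Y^{-5/3}\zeta$. For smooth $b$ supported in $I_\sigma$, this gives
$$V_1^*(b\xi)=\xi\,V_1^*b+\tfrac49Y^{-2/3}(2b'\zeta+b\zeta')+O_{\sigma,b}(\zeta^2+|\zeta\zeta'|).$$
Integration by parts yields
$$\int\zeta\,V_1^*(\tilde b_1\xi)=\int\zeta\xi\,V_1^*\tilde b_1+\int W[\tilde b_1]\zeta^2+O_\sigma(\eta_0N_\sigma),$$
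where $W[b]=\frac23Y^{-2/3}b'+\frac4{27}Y^{-5/3}Y'b$. The first term on the right is at most $C\sigma^{1/6}N_\sigma$, by (5.11) and (5.13).

Next, $W[\tilde b_1]=\chi W[b_1]+\frac23Y^{-2/3}\chi'b_1$. The second summand contributes at most $C\sigma^{1/3}N_\sigma$. For $b_1=\frac13Y^{-2/3}Y'$ we compute
$$W[b_1]=\tfrac29Y^{-4/3}Y''-\tfrac8{81}Y^{-7/3}Y'^2,$$
which is negative throughout $I$ because $Y''<0$. Thus, with $c_1>0$ independent of $\sigma$,
$$\dot J\le-c_1\int_K\zeta^2+(C\sigma^{1/6}+C_\sigma\eta_0)N_\sigma .$$

Since $\mathbb A\dot J=0$, this inequality and (5.6) give
$$N\le(C\sigma^{1/6}+C_\sigma\eta_0)N.$$
Choose $\sigma$ small, and then $\eta_0$ small. As $N$ is finite, $N=0$. $\square$

## 6. End of the proof of Theorem 2

Return to the solution of Section 4, and write $R=R_{c_+}$ and $Y=Y_{c_+}$. The scaling (1.2) preserves (A) and (B). After rescaling $c_+$ to $1$, the hypotheses of Proposition 5.1 follow from (3.5) and Lemma 4.1, provided $\eta$ is small. Hence $\mathbb A\|y-Y\|^2_{H^1(K)}=0$ for every compact $K\subset(0,M_+)$.

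Set $z(t)=\int a_0(X(t)-X_{c_+})\,dm$, which differs from $Z$ by a constant. Since $y(t)$ is bounded in $H^1$ and $\dot z=\langle V(y),a_0\rangle$, we have
$$\mathbb A\|y-Y\|_{L^\infty(0,M_+)}=0,\qquad \mathbb A|\dot z-c_+|=0.\tag{6.1}$$

**The mean energy near the compacton.** Put $\tilde\rho(t,x)=\rho(t,x+z(t))$. Suppose that $t_n\to\infty$ and that $y(t_n)\to Y$ uniformly on $(0,M_+)$. As in Lemma 3.2, $\tilde\rho(t_n)\to R$ pointwise on $\{R>0\}$. By Lemma 4.1(a), $\limsup\int_{-L}^\infty\tilde\rho(t_n)\le M_+$ for each $L$. So $\tilde\rho(t_n)\to R$ in $L^1_{loc}$, and hence locally uniformly. Together with (6.1) and Chebyshev's inequality, this shows that
$$\mathbb A\|\tilde\rho-R\|_{L^\infty(-L,L)}=0\qquad\text{for every }L.$$

Let $L>\ell_{c_+}$, and let $0\le\chi\in C_c^\infty$ equal $1$ on $[-2L,2L]$. Apply (1.3) to a bounded primitive of $\chi(x-z(t))$:
$$\mathbb A\int\chi\big(\kappa\tilde\rho^{p/2}-\dot z\tilde\rho-\tfrac54\tilde\rho_x^2\big)+\tfrac12\chi_{xx}\tilde\rho^2=0 .$$
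The same integral vanishes when $(\tilde\rho,\dot z)$ is replaced by $(R,c_+)$. Therefore $\mathbb A\int\chi\tilde\rho_x^2=\int R_x^2$, and
$$\mathbb A\int\chi(x-z)f\,dx=E_+:=H(R)+\Lambda M_+ .$$

**From one time to all later times.** There is thus a good time $t_1$ at which $\int_{|x-z|\le2L}f\le E_++1/L$. By Lemma 4.1(b),
$$\int\psi(x-z(t_1)+L)f(t_1)\,dx\le E_++o(1)\qquad(L\to\infty).$$
Apply (4.2) with $x_0+st_1=z(t_1)-L$. The error is $O(e^{-L})$. As $t_2\to\infty$, the weight tends to $1$ uniformly on $x>\frac34\beta t_2$. Since $f\ge0$ and $L$ is arbitrary,
$$\limsup_{t\to\infty}\int_{x>3\beta t/4}f\le E_+.\tag{6.2}$$

Let $0\le\theta\le1$ be smooth, equal to $0$ on $(-\infty,\frac34\beta]$ and to $1$ on $[\beta,\infty)$. Put $\hat\rho(t)=\theta(x/t)\rho(t)$. By Lemma 4.1(a) and (c), both $M(\hat\rho(t))$ and $m(t,\beta t)$ tend to $M_+$. By the choice of $\Lambda$,
$$H(\hat\rho)+\Lambda M(\hat\rho)\le\int_{x>3\beta t/4}f+O(1/t).$$
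So (6.2) gives $\limsup H(\hat\rho(t))\le H(R)$.

For large $t$, the functions $X$ and $y$ associated with $\hat\rho$ agree with those of $\rho$ on $\operatorname{supp}a_0$. Lemma 3.2, applied with the speed $c_+$, gives $\hat\rho(t,\cdot+z(t))\to R$ in $H^1\cap L^1$. It also gives $\dot z=\langle V(y),a_0\rangle\to c_+$. $\square$

## 7. Proof of Theorem 3

**(a)** If $\rho(0)=R_c$, Lemma 3.1 gives $y(t)=Y_c$ for all $t$. Hence $\rho(t)=R_c(\cdot-Z(t))$, and $\dot Z=c$ by (3.3).

Now let $p=4$. Then $H$ and $j$ are quadratic in $\rho$, and $w=\frac12\rho_{xx}+\rho$ is linear. Put $\omega=\rho-\bar\rho$ and $\bar w=w(\bar\rho)$. Since $H(\rho(t))\le H(\rho_0)=H(\bar\rho(t))$, we have $H(\omega)\le\frac12\int\bar w\omega$.

The identity $\int w_xj=0$ holds for every smooth decaying function. Its linearization at $\bar\rho$ cancels the terms linear in $\omega$ in $\frac d{dt}\int\bar w\omega$. What remains is
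$$\frac d{dt}\int\bar w\omega=\langle j(\omega),\bar w_x\rangle\le C\|\omega\|_{H^1}^2 .$$
By (A), $\|\omega(t)\|_{H^{-2}}\le C\int_0^t\|\omega\|_{H^1}$. By Plancherel's theorem, $\|\omega\|_{H^1}^2\le16H(\omega)+C\|\omega\|_{H^{-2}}^2$. Thus $\|\omega(t)\|_{H^1}^2\le C\int_0^t\|\omega\|_{H^1}^2$ on $[0,T]$, and $\omega=0$.

**(b)** By scaling, $\int\phi_c-\int\phi_{c_+}\le C(M_c-M_+)$. Theorem 2 gives
$$\liminf_{t\to\infty}\int_{x>\beta t}u\ge\int\phi_{c_+},\qquad \int_{x<\beta t}u^2\to M_c-M_+.$$
By (3.5), $u\le C\sqrt\eta$ on $x<\beta t$ for large $t$. So, for $\eta$ small,
$$\liminf_{t\to\infty}\int u\ge\int\phi_{c_+}+\frac{M_c-M_+}{C\sqrt\eta}\ge\int\phi_c .$$

For $\lambda>1$, the function $\lambda^{1/2}\phi_c(\lambda x)$ has mass $M_c$ and integral smaller than $\int\phi_c$. Take $\lambda$ close to $1$, and approximate this function in $H^1\cap L^1$ by positive Schwartz functions of the same mass. For such data no admissible solution conserves $\int u$. A nonnegative solution in $C^1([0,\infty);\mathcal S)$ would be admissible and would conserve $\int u$, so none exists. $\square$
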